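\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\bff{\mathbf f}\def\bg{\mathbf g}\def\br{\mathbf r}\def\bc{\mathbf c}
\def\bK{\mathbf K}\def\bW{\mathbf W}\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}

\title{Optimal recovery and error control for unconstrained PINNs\\ trained by gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze Physics Informed Neural Networks (PINNs) for the Poisson problem in their original form. A fully connected network is initialized at random, and all of its parameters are trained by gradient descent on a least squares collocation loss. There is no constraint, penalty, or early stopping. We prove that on smooth domains this procedure is an optimal recovery algorithm. For ReLU$^k$ networks, $k\ge4$, of any fixed depth, with width and number of steps polynomial in the number of quasi-uniform data sites, the $H^1$ error is within a constant of the smallest error that can be guaranteed from the same numbers of interior and boundary samples. This holds simultaneously for all Besov model classes, up to an order determined by $k$. Moreover, the consistent loss of Bonito, DeVore, Petrova and Siegel controls the error of every iterate, without the Besov norm of the network that their estimate requires.

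The main step is an energy norm stability theorem for collocation with the neural tangent kernel. We also show that the shape of the domain is essential. On the cube the results hold for convergence orders below two, and on the square they fail for orders above two. On every nonconvex polygon, gradient descent drives the loss to zero and yet the trained networks do not converge to the solution of $-\Delta u=1$ with zero boundary values.
\end{abstract}

\section{Introduction}

Our subject is the accuracy of a Physics Informed Neural Network (PINN) when the network is the one that training produces. Given a bounded domain $\Omega\subset\R^d$, $d\ge2$, with boundary $\Gamma$, we consider the problem
\begin{equation}\label{main}
-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma .
\end{equation}
Errors are measured in the energy norm, which satisfies
\begin{equation}\label{energy}
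\|v\|_{H^1(\Omega)}\asymp\|\Delta v\|_{H^{-1}(\Omega)}+\|v\|_{H^{1/2}(\Gamma)} .
\end{equation}
A collocation method sees only the vectors $\bff=f|_\cX$ and $\bg=g|_\cZ$, where $\cX=\{x_1,\dots,x_{\widetilde m}\}\subset\overline\Omega$ and $\cZ=\{z_1,\dots,z_{\overline m}\}\subset\Gamma$ are the data sites. We set $m:=\widetilde m+\overline m$ and make the following assumptions.

\medskip\noindent{\bf A1:} $\Gamma$ is of class $C^\infty$, or $\Omega=(0,1)^d$.

\medskip\noindent{\bf A2:} The sites are quasi-uniform with spacing $h$. That is, each point of $\Omega$ is within $h$ of $\cX$, and each point of a closed face of $\Gamma$ is within $h$ of a point of $\cZ$ on that face (a smooth boundary counts as one face). Distinct points of $\cX$, and distinct points of $\cZ$, are at least $c_0h$ apart. Thus $\widetilde m\asymp h^{-d}$ and $\overline m\asymp h^{-(d-1)}$.

\medskip\noindent{\bf A3:} $f$ lies in the unit ball $\cF$ of the Besov space $B^s_q(L_p(\Omega))$, and $g$ lies in the set $\cG$ of traces of the unit ball of $B^{\bar s}_{\bar q}(L_{\bar p}(\Omega))$. Here $0<p,q,\bar q\le\infty$, $0<\bar p\le2$, $s>d/p$ and $\bar s>d/\bar p$.

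\subsection{Optimal recovery and consistent PINNs}

The model classes in {\bf A3} are those of Bonito, DeVore, Petrova and Siegel \cite{BDPS}. Let $\gamma:=2d/(d+2)$. For $0<\ell\le1$, put $\Lambda_p(\ell):=\sqrt{\log(e/\ell)}$ if $d=2$ and $p\le1$, and $\Lambda_p(\ell):=1$ otherwise. We define
\begin{equation}\label{rate}
\alpha:=\frac sd-\Big[\frac1p-\frac1\gamma\Big]_+,\qquad
\beta:=\frac{\bar s-1-d\,[1/\bar p-1/2]_+}{d-1},\qquad
\cR:=\Lambda_p(h)\,\widetilde m^{-\alpha}+\overline m^{-\beta}.
\end{equation}
It is shown in \cite{BDPS}, apart from the exact logarithmic factor, that $\cR$ is the {\it optimal recovery rate}. No choice of $\widetilde m$ and $\overline m$ sites, and no way of using the data, guarantees a smaller order of error (see \S\ref{S:OR}). The order of $\cR$ in terms of $h$ is
$$\varrho:=\min\{d\alpha,(d-1)\beta\}.$$

The same paper introduces the discrete norms
$$
\|\bff\|^*_{L_p}:=\Big[\frac1{\widetilde m}\sum_i|f_i|^p\Big]^{1/p},\quad
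\|\bg\|^*_{L_2(\Gamma)}:=\Big[\frac1{\overline m}\sum_i|g_i|^2\Big]^{1/2},\quad
\|\bg\|^*_{H^{1/2}}:=\|\bg\|^*_{L_2(\Gamma)}+\Big[\frac1{\overline m^2}\sum_{i\ne j}\frac{|g_i-g_j|^2}{|z_i-z_j|^d}\Big]^{1/2}
$$
and the {\it consistent loss}
\begin{equation}\label{Lstar}
\cL^*(v):=\Lambda_\gamma(h)\,\|f+\Delta v\|^*_{L_\gamma}+\|g-v\|^*_{H^{1/2}} .
\end{equation}
(For $d=2$ the loss in \cite{BDPS} dominates ours.) For tensor grids on the cube, and with an extra logarithm if $d=2$, it is proved there that
\begin{equation}\label{old}
\|u-v\|_{H^1(\Omega)}\lesssim\cL^*(v)+(1+\|v\|_{\mathcal U})\,\cR ,
\end{equation}
where $\|v\|_{\mathcal U}$ is the larger of the Besov norms of $\Delta v$ and of the trace of $v$.

The resulting algorithm minimizes $\cL^*$ over the networks whose norm $\|v\|_{\mathcal U}$ is at most a fixed constant. Its optimality rests on a conjecture about constrained approximation, and no method is given for carrying out the minimization. In computations, including those of \cite{BDPS}, the constraint is dropped and a descent method is run. This leaves three questions.

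\medskip\noindent{\bf Q1:} Does the network found by unconstrained gradient descent converge to $u$, and does it do so at the rate $\cR$?

\medskip\noindent{\bf Q2:} Does the computable number $\cL^*(v)$ control the error during training, when nothing is known about $\|v\|_{\mathcal U}$?

\medskip\noindent{\bf Q3:} Do the answers depend on the domain?

\subsection{PINNs trained by gradient descent}

Fix a depth $L\ge1$ and the activation $\sigma(y):=\max\{0,y\}^k$ with an integer $k\ge4$. The fully connected network of width $n$ is
\begin{equation}\label{net}
y^1(x):=\bW^1x+b^1,\qquad y^{l+1}(x):=n^{-1/2}\,\bW^{l+1}\sigma(y^l(x))+b^{l+1},\quad 1\le l\le L,
\end{equation}
with $y^1,\dots,y^L\in\R^n$ and scalar output $v(x;\Theta):=y^{L+1}(x)$. The vector $\Theta$ collects all weights and biases. Its initial value $\Theta_0$ has independent standard Gaussian entries.

Let $\lambda(v):=(-\Delta v|_\cX,\,v|_\cZ)\in\R^m$. We allow any quadratic loss
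\begin{equation}\label{loss}
\cL(\Theta):=\br^TM\br,\qquad \br:=\lambda(v(\cdot;\Theta))-(\bff,\bg),
\end{equation}
where $M$ is symmetric with spectrum in $[m^{-2},m^2]$. This includes the original PINNs loss \cite{RPK}, its weighted version in \cite{BDPS}, and the loss of \cite{BDPS} that combines the discrete $L_2$ and $H^{1/2}$ norms. Gradient descent with step size $\eta$ is
$$
\Theta_{j+1}:=\Theta_j-\eta\nabla\cL(\Theta_j),\qquad v_j:=v(\cdot;\Theta_j).
$$
Our main result answers {\bf Q1} and {\bf Q2}.

\begin{theorem}\label{T:main}
There is an exponent $A=A(d,L,k)$ with the following property. Assume {\bf A1--A3} with $\varrho\le k-2$, and assume also $\varrho<2$ if $\Omega$ is the cube. Let $0<\delta<1$, $h\le h_0$, $n\ge m^A$ and $0<\eta\le m^{-A}$. Then, with probability at least $1-\delta$, the following hold for all $f\in\cF$ and $g\in\cG$.

\smallskip\noindent{\rm(i)} The iterates converge, and $\cL(\Theta_j)\le(1-\eta m^{-A})^j\cL(\Theta_0)$.

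\smallskip\noindent{\rm(ii)} For every $j\ge0$,
$$\|u-v_j\|_{H^1(\Omega)}\le C\,[\cL^*(v_j)+\cR].$$

\noindent{\rm(iii)} For every $j\ge m^{A+1}/\eta$, and for the limit $v_\infty$,
$$\|u-v_j\|_{H^1(\Omega)}\le C\,\cR .$$
The constants $h_0$ and $C$ depend only on $\Omega,c_0,L,k,\delta$ and the Besov parameters. The exceptional event does not depend on the model classes.
\end{theorem}

The algorithm is not told the model class, so a single run is optimal for every admissible class that contains the data. The next theorem answers {\bf Q3}.

\begin{theorem}\label{T:corner}
Let $\Omega\subset\R^2$ be a Lipschitz polygon, let $f\equiv1$ and $g\equiv0$, and assume {\bf A2}. For $\delta,h,n,\eta$ as above, with probability at least $1-\delta$ the iterates converge to a network $v_\infty$ with zero loss, and the following hold with $c>0$ independent of $h$ and $n$.

\smallskip\noindent{\rm(i)} If $\Omega$ has a reentrant corner, then $\|u-v_\infty\|_{L_2(\Omega)}\ge c$.

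\smallskip\noindent{\rm(ii)} If $\Omega=(0,1)^2$, then $\|u-v_\infty\|_{H^1(\Omega)}\ge ch^2$.
\end{theorem}

\subsection{Overview of this paper}

Most error analyses of PINNs take a near minimizer of the loss as given and control it between the sites by a penalty or a constraint; see for instance \cite{SDK,BDPS}. Some control is needed, since an arbitrary minimizer can be far from $u$ \cite{DBB}. The recent paper \cite{LMS} proves convergence under inverse inequality constraints on the residuals, and conditional convergence without them. Optimal rates are known for linear least squares with fixed neurons on the sphere \cite{LMX}, and a priori rates are known for greedy training of shallow networks \cite{SHJHX}.

A second line of work starts from the neural tangent kernel \cite{JGH,DLLWZ,COB} and shows that gradient methods drive the {\it training loss} of a wide PINN to zero \cite{LY,GGN,XDK,Lyu}. Error bounds have been obtained for projected gradient descent \cite{NM}, and for regularized kernel methods with random, noisy data \cite{LBY,PIKS}. We know of no earlier result that gives the optimal recovery rate for an unmodified, trained PINN.

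In the limit of infinite width, training reduces to {\it symmetric kernel collocation}. Error estimates for this method go back to \cite{FS,GW}; see also \cite{BCHOS}, and \cite{NWW,SW} for targets outside the native space of the kernel. The usual argument bounds the residual in $L_2$ and gives the order $h^{r-2}$ for $u\in H^r$, $r>2+d/2$. This misses $\cR$ by a full power of $h$, both for the boundary data and for right sides with $p=\gamma$. It also does not apply to the rougher classes in {\bf A3}.

The new ingredients of the present paper are the following:
\begin{itemize}
\item a localization estimate for the collocation residual, valid for nonlocal kernels and for data supported on arbitrary sets (Lemma \ref{L:decay});
\item a discrete form of the upper bound in \eqref{energy} for the collocation space, in the norms that appear in $\cL^*$, with no oversampling (Theorem \ref{T:stab});
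\item the optimal recovery rate of kernel collocation for the Besov model classes, including $p<2$ (Theorem \ref{T:kernelOR}).
\end{itemize}
The localization argument is modeled on the interior estimates of Nitsche and Schatz \cite{NS} and on the decay estimates for Lagrange functions on closed manifolds in \cite{HNW}. Hardy's inequality lets us avoid any study of localization along $\Gamma$. The reduction of a wide network to its tangent kernel follows \cite{JGH,DLLWZ,LZB}, and the Sobolev character of such kernels on the sphere is known \cite{BB,HS}. We prove the versions we need, which involve derivatives of deep networks on Euclidean domains.

We collect facts on function spaces in \S\ref{S:spaces} and state the lower bound in \S\ref{S:OR}. The tangent kernel is described in \S\ref{S:kernel}. Stability and optimality of kernel collocation are proved in \S\ref{S:stab} and \S\ref{S:kernelOR}, and Theorems \ref{T:main} and \ref{T:corner} in \S\ref{S:GD} and \S\ref{S:corner}. We discuss the limits of the theory in \S\ref{S:CR}. The more technical proofs are in the Appendix.

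\section{Function spaces and data sites}\label{S:spaces}

Throughout the paper,
$$t:=k+\frac{d-1}2,\qquad \tau:=t-2>\max\{2,d/2\}.$$
We fix an open ball $B\supset\overline\Omega$ and assume that $h$ is small. Implied constants never depend on $h$, $n$, the sites or the data. Everything in this section except Lemma \ref{L:reg} also holds for polygons.

\subsection{Sobolev spaces}

We write $\cE$ for Stein's extension operator, which is bounded from $H^r(\Omega)$ to $H^r(\R^d)$ for all $r\ge0$. Let $\varphi$ be smooth and supported in the unit ball, with integral one and with vanishing moments of orders $1,\dots,\lceil2t\rceil$. Put $\varphi_\e:=\e^{-d}\varphi(\cdot/\e)$. For $0\le r_1\le r_2\le2t$ and $0<\e\lesssim1$, we have on $\R^d$
\begin{equation}\label{moll}
\|a-a*\varphi_\e\|_{H^{r_1}}\lesssim\e^{r_2-r_1}\|a\|_{H^{r_2}},\qquad
\|a*\varphi_\e\|_{H^{r_2}}\lesssim\e^{r_1-r_2}\|a\|_{H^{r_1}} .
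\end{equation}
We shall use the trace and Hardy inequalities
\begin{equation}\label{hardy}
\|a\|^2_{L_2(\Gamma)}\lesssim\|a\|_{L_2(\Omega)}\|a\|_{H^1(\Omega)},\qquad
\|\psi\|_{L_2(\{x\in\Omega:\,\dist(x,\Gamma)<\e\})}\lesssim\e\|\psi\|_{H^1(\Omega)},\quad\psi\in H_0^1(\Omega).
\end{equation}
A prime on an exponent denotes its conjugate. The space $H^1(\R^d)$ embeds in $L_{\gamma'}$ if $d\ge3$. If $d=2$, it embeds in $L_q$, $2\le q<\infty$, with norm $O(\sqrt q)$ \cite{Tr}.

\subsection{Sampling inequalities and local interpolation}

Let $O\subset\R^{d'}$ be a bounded Lipschitz domain, let $r>d'/2$, and let $Y\subset\overline O$ be quasi-uniform with spacing comparable to $h$. Then
$$
\|a\|_{L_2(O)}+h^r\|a\|_{H^r(O)}\asymp\Big[h^{d'}\sum_{x\in Y}|a(x)|^2\Big]^{1/2}+h^r\|a\|_{H^r(O)} .
$$
The bound $\lesssim$ is the sampling inequality of \cite{ALT}, and the reverse bound is the rescaled Sobolev embedding. Applying this in $\Omega$, and on the faces or coordinate patches of $\Gamma$, we get
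\begin{align}
\|a\|_{L_2(\Omega)}+h^\tau\|a\|_{H^\tau(\Omega)}&\asymp\|a\|^*_{L_2}+h^\tau\|a\|_{H^\tau(\Omega)},\label{S1}\\
\|a\|_{L_2(\Gamma)}+h^{t-1/2}\|a\|_{H^t(\Omega)}&\asymp\|a\|^*_{L_2(\Gamma)}+h^{t-1/2}\|a\|_{H^t(\Omega)}.\label{S2}
\end{align}
If $a|_\cZ=0$, then \eqref{S2} and interpolation on each face give $\|a\|_{H^1(\Gamma)}\lesssim h^{t-3/2}\|a\|_{H^t(\Omega)}$. Interpolating again,
\begin{equation}\label{S3}
\|a\|_{H^{1/2}(\Gamma)}\lesssim h^{t-1}\|a\|_{H^t(\Omega)}\qquad\text{whenever }a|_\cZ=0 .
\end{equation}
We fix a smooth cutoff $\omega$ that equals one near $0$ and is supported in $\{|x|\le c_0/3\}$.

\begin{lemma}\label{L:bump}
For each $(\bff,\bg)\in\R^m$ there is a smooth function $W$ with $\lambda(W)=(\bff,\bg)$ and
$$\|W\|_{H^r(\R^d)}\lesssim h^{2-r}\|\bff\|^*_{L_2}+h^{1/2-r}\|\bg\|^*_{L_2(\Gamma)},\qquad0\le r\le t.$$
\end{lemma}
\begin{proof}
Let $\phi_i(x):=\omega((x-x_i)/h)\,(\kappa_i-|x-x_i|^2)/(2d)$. The support of the cutoff contains no other point of $\cX$ and at most one point of $\cZ$. We choose $\kappa_i=O(h^2)$ so that $\phi_i$ vanishes at that point. Then $\lambda(\phi_i)$ is the coordinate vector belonging to $x_i$. The coordinate vector belonging to $z_j$ is obtained from $\omega((x-z_j)/h)$ by subtracting an $O(h^{-2})$ multiple of at most one $\phi_i$. These functions have boundedly overlapping supports of diameter $O(h)$. Their derivatives of order $r$ are $O(h^{2-r})$ and $O(h^{-r})$, respectively. This gives the bound for integer $r$, and interpolation gives the rest.
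\end{proof}

Since $\sum_{j\ne i}|z_i-z_j|^{-d}\lesssim h^{-d}$, we have, as in \cite{BDPS},
\begin{equation}\label{inv}
\|\bg\|^*_{H^{1/2}}\lesssim h^{-1/2}\|\bg\|^*_{L_2(\Gamma)} .
\end{equation}
The next lemma is proved in the Appendix, \S\ref{A:ext}.

\begin{lemma}\label{L:ext}
For each $\bg$ there is a $W$ with $W|_\cZ=\bg$ and $\|W\|_{H^1(\Omega)}+h^{t-1}\|W\|_{H^t(\Omega)}\lesssim\|\bg\|^*_{H^{1/2}}$.
\end{lemma}

\subsection{Besov spaces}

Let $0<\ell\le1$ and let $Q$ run over a grid of cubes of side $\ell$. For $F\in C_c^\infty(B)$ we define
$$
a_Q(F):=\max_{|\mu|\le\lceil t\rceil}\ell^{|\mu|}\|\partial^\mu F\|_{L_\infty(2Q)},\qquad
\|F\|_{\ell,p}:=\Big[\ell^d\sum_Qa_Q(F)^p\Big]^{1/p},
$$
with the usual change for $p=\infty$. For $1\le p\le q\le\infty$ and $0\le r\le t$,
\begin{equation}\label{scale}
\|F\|_{\ell,p}\lesssim\|F\|_{\ell,q}\le\ell^{-d(1/p-1/q)}\|F\|_{\ell,p},\qquad
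\|F\|_{H^r}\lesssim\ell^{-r}\|F\|_{\ell,2}.
\end{equation}
It follows that for $p\ge\gamma$,
\begin{equation}\label{scale2}
\|F\|_{\ell,2}\lesssim\ell^{-1}\|F\|_{\ell,p},\qquad\|F\|_{H^{-1}(\R^d)}\lesssim\Lambda_p(\ell)\|F\|_{\ell,p}.
\end{equation}
When $d=2$ and $p=1$, the second bound comes from $\|F\|_{H^{-1}}\lesssim\sqrt q\,\|F\|_{L_{q'}}$ with $q=2+\log(1/\ell)$.

If $\ell\le h$, each cube contains a bounded number of sites. Using also \eqref{inv} and H\"older's inequality, we find that for $p\ge1$ and $\bar p\ge2$,
\begin{equation}\label{scale3}
\|F\|^*_{L_p}\lesssim(h/\ell)^{d/p}\|F\|_{\ell,p},\qquad
\|F\|^*_{H^{1/2}}\lesssim h^{-1}(h/\ell)^{d/\bar p}\|F\|_{\ell,\bar p}.
\end{equation}

Besides the standard embeddings, we need one property of Besov spaces. If $f$ is in the unit ball of $B^s_\infty(L_p(\Omega))$, with $p\ge1$ and $s>d/p$, then uniformly on $\overline\Omega$
\begin{equation}\label{LP}
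f=\sum_{\ell\in\{1,\frac12,\frac14,\dots\}}f_\ell,\qquad f_\ell\in C_c^\infty(B),\qquad\|f_\ell\|_{\ell,p}\lesssim\ell^s .
\end{equation}
To see this, extend $f$ to $\R^d$ and take its Littlewood--Paley pieces, whose $L_p$ norms are $O(\ell^s)$. Each piece equals its own convolution with a Schwartz function at scale $\ell$. Hence $a_Q$ is bounded by a rapidly decaying average of the means of its modulus over the cubes. Multiplying by a fixed cutoff gives \eqref{LP}.

\subsection{Elliptic regularity}

Let $\Phi$ be the fundamental solution of $-\Delta$. For $F$ supported in $B$ and $r\ge-1$,
\begin{equation}\label{newton}
\|\Phi*F\|_{H^{r+2}(\Omega)}\lesssim\|F\|_{H^r(\R^d)} .
\end{equation}
We denote by $\cH W$ the harmonic function on $\Omega$ with the same trace as $W$. The distinction between {\bf A1} and general polygons enters only through the following lemma. It is classical for smooth domains, and the cube is treated in the Appendix, \S\ref{A:cube}.

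\begin{lemma}\label{L:reg}
{\rm(i)} If $\psi\in H^\tau(\R^d)$ has compact support in $\Omega$, then the solution $z\in H_0^1(\Omega)$ of $-\Delta z=\psi$ satisfies $\|z\|_{H^t(\Omega)}\lesssim\|\psi\|_{H^\tau(\R^d)}$.

\noindent{\rm(ii)} The bound $\|\cH W\|_{H^r(\Omega)}\lesssim\|W\|_{H^r(\Omega)}$ holds for $r=1$. It also holds for $r=t$ if $\Gamma$ is smooth, and for $5/2<r<3$ if $\Omega$ is the cube.
\end{lemma}

\section{Optimal recovery}\label{S:OR}

Let $R^*_{\widetilde m,\overline m}$ be the infimum of $\sup_{f\in\cF,\,g\in\cG}\|u-\widehat u(\bff,\bg)\|_{H^1(\Omega)}$. It is taken over all sets of $\widetilde m$ and $\overline m$ sites, quasi-uniform or not, and over all maps $\widehat u:\R^m\to H^1(\Omega)$.

\begin{theorem}\label{T:lower}
Under {\bf A1--A3}, we have $R^*_{\widetilde m,\overline m}\gtrsim\cR$.
\end{theorem}
\begin{proof}
The bound $R^*_{\widetilde m,\overline m}\gtrsim\widetilde m^{-\alpha}+\overline m^{-\beta}$ is proved for the cube in \cite[\S3]{BDPS}. The proof uses bump functions inside the cube and on a flat part of its boundary. It applies to a smooth domain after placing a cube inside $\Omega$ and flattening a piece of $\Gamma$.

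It remains to obtain the logarithm when $d=2$ and $p\le1$. Given $\widetilde m$ sites, there is a disc free of sites, with radius $\ell\asymp\widetilde m^{-1/2}$, whose center $x_0$ is at least a fixed distance $r_0$ from $\Gamma$. It supports a nonnegative bump $f\in\cF$ of height $\asymp\ell^{s-2/p}$, so that $\int f\asymp\ell^{2\alpha}$. The function $\min\{\log(r_0/\ell),\log_+(r_0/|x-x_0|)\}$ has $H_0^1$ norm $O(\sqrt{\log(1/\ell)})$. Testing against it gives $\|f\|_{H^{-1}(\Omega)}\gtrsim\ell^{2\alpha}\sqrt{\log(1/\ell)}$. Since $f$ and $-f$ have the same data, \eqref{energy} gives the claim.
\end{proof}

\section{The tangent kernel}\label{S:kernel}

Let $\Sigma^1(x,x'):=K^1(x,x'):=1+x\cdot x'$. For $1\le l\le L$, let $(Y,Y')$ be a centered Gaussian pair whose covariance is the restriction of $\Sigma^l$ to $\{x,x'\}$, and put
\begin{equation}\label{NTK}
\Sigma^{l+1}(x,x'):=1+\E[\sigma(Y)\sigma(Y')],\quad
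\dot\Sigma^l(x,x'):=\E[\sigma'(Y)\sigma'(Y')],\quad
K^{l+1}:=\Sigma^{l+1}+\dot\Sigma^lK^l .
\end{equation}
The tangent kernel of \eqref{net} is $K:=K^{L+1}$ \cite{JGH}.

We write $\Psi^r$ for the pseudodifferential operators on $\R^d$ with symbols in $S^r_{1,0}$, uniformly in $x$; see \cite{Ku,St}. Such an operator is {\it strongly elliptic} if the real part of its symbol is at least $c|\xi|^r$ for large $|\xi|$. It then has a strongly elliptic parametrix and satisfies G\aa rding's inequality. The following theorem is proved in the Appendix, \S\ref{A:kernel}.

\begin{theorem}\label{T:kernel}
The kernel $K$ is of class $C^{2k-2}$. Near $\overline\Omega\times\overline\Omega$ it is the kernel of a strongly elliptic operator $\cK\in\Psi^{-2t}$. Moreover, $\langle\cK\nu,\nu\rangle\asymp\|\nu\|^2_{H^{-t}(\R^d)}$ for all real $\nu\in H^{-t}(\R^d)$ supported in $\overline\Omega$.
\end{theorem}

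Since $\tau>d/2$, the components $\lambda_1,\dots,\lambda_m$ of $\lambda$ belong to $H^{-t}(\R^d)$. We define
$$
V:=\Big\{v=\cK\nu:\ \nu=\sum_{i=1}^mc_i\lambda_i\Big\},\qquad\|v\|_K:=\|\nu\|_{H^{-t}(\R^d)} .
$$
Thus $\|v\|_{H^t(\R^d)}\lesssim\|v\|_K$. If $W$ is given by Lemma \ref{L:bump} with $\lambda(W)=\bc=(c_i)$, then $|\bc|^2=\langle\nu,W\rangle\lesssim h^{-t}|\bc|\,\|\nu\|_{H^{-t}}$. Therefore the matrix $\bK:=(\langle\cK\lambda_i,\lambda_j\rangle)$ satisfies
\begin{equation}\label{gram}
h^{2t}|\bc|^2\lesssim\bc^T\bK\bc\lesssim m|\bc|^2 .
\end{equation}
So for each data vector there is a unique $P(\bff,\bg)\in V$ with $\lambda(P(\bff,\bg))=(\bff,\bg)$. This is the symmetric collocation solution. If $v=\cK\nu=P\lambda(W)$, then $\|v\|_K^2\lesssim\langle\nu,v\rangle=\langle\nu,\cE W\rangle$. Hence
\begin{equation}\label{min}
\|P\lambda(W)\|_K\lesssim\|W\|_{H^t(\Omega)},\qquad
\|P(\bff,\bg)\|_K\lesssim h^{2-t}\|\bff\|^*_{L_2}+h^{1/2-t}\|\bg\|^*_{L_2(\Gamma)},
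\end{equation}
where the second bound follows from the first and Lemma \ref{L:bump}.

\section{Stability of kernel collocation in the energy norm}\label{S:stab}

We assume {\bf A1} and {\bf A2} in this section and the next.

\subsection{Localization of the residual}

Let $\|a\|_h:=\|a\|_{H^\tau(\R^d)}+h^{-\tau}\|a\|_{L_2(\R^d)}$. We need two estimates, which are proved in the Appendix, \S\ref{A:psdo}.

\begin{lemma}\label{L:psdo}
Let $N\in\Psi^{2\tau}$, $h\le D\lesssim1$ and $a,b\in H^\tau(\R^d)$.

\noindent{\rm(i)} If $\|\partial^\mu\chi\|_{L_\infty}\le C_\mu D^{-|\mu|}$ for all $\mu$, then $\|\chi a\|_h\lesssim\|a\|_h$ and $|\langle[N,\chi]a,b\rangle|\lesssim(h/D)\|a\|_h\|b\|_h$.

\noindent{\rm(ii)} If $\dist(\supp a,\supp b)\ge D$, then $|\langle Na,b\rangle|\lesssim D^{-\tau}\|a\|_{H^\tau}\|b\|_{L_2}$.
\end{lemma}

The next lemma says that the residual is concentrated near the boundary and near the support of the right side.

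\begin{lemma}\label{L:decay}
Let $E$ be a closed set with $\Gamma\subset E\subset\overline\Omega$, and let $F\in H^\tau(\R^d)$ vanish on $\Omega\setminus E$. Let $v\in V$ satisfy $-\Delta v=F$ on $\cX$, and put $\cN:=\|v\|_K+\|F\|_{H^\tau}$. With $O_D:=\{x\in\Omega:\dist(x,E)\ge D\}$, we have
$$
\|F+\Delta v\|_{L_2(O_D)}\lesssim(1+D/h)^{-2}\,h^\tau\cN,\qquad D\ge0,
$$
with a constant independent of $E$.
\end{lemma}
\begin{proof}
Write $v=\cK\nu$ and $w:=-\Delta v\in H^\tau(\R^d)$. By \eqref{S1},
\begin{equation}\label{d0}
\|w-F\|_{L_2(\Omega)}\lesssim h^\tau\cN .
\end{equation}
It therefore suffices to prove the bound $(h/D)^2h^\tau\cN$ on $O_{6D}$, for $h\le D\le\operatorname{diam}\Omega$.

\smallskip\noindent{\bf Step 1: an interior equation for $w$.}
Multiply $\Phi$ by a radial cutoff to obtain a function $G$, supported in $\{|x|\le1/2\}$, such that $-\Delta G=\delta_0-\rho$ with $\rho$ smooth. Put $G_D:=D^{2-d}G(\cdot/D)$ and $\rho_D:=D^{-d}\rho(\cdot/D)$, so that $-\Delta G_D=\delta_0-\rho_D$. Convolution with $G$ has the smooth symbol $(1-\widehat\rho(\xi))/|\xi|^2$. It is a strongly elliptic operator in $\Psi^{-2}$, which we also call $G$.

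Let $\cM$ be a parametrix of $\cK$ and let $N:=G\cM G\in\Psi^{2\tau}$. Then $N$ is strongly elliptic, and
$$
Nw=G\cM(\cK\nu-\rho*\cK\nu)=G\nu+S\nu,
$$
where $S$ is bounded from $H^{-t}$ to $L_2$. We claim that if $\psi\in H^\tau(\R^d)$ is supported in $O_D$ and vanishes on $\cX$, then
\begin{equation}\label{d1}
|\langle Nw,\psi\rangle|\lesssim D^{-\tau}\|\psi\|_{L_2}\,\cN .
\end{equation}
Both $G_D*\psi$ and $\rho_D*\psi$ have compact support in $\Omega$. Let $z\in H_0^1(\Omega)$ solve $-\Delta z=\rho_D*\psi$. Lemma \ref{L:reg}(i) gives $\|z\|_{H^t(\Omega)}\lesssim D^{-\tau}\|\psi\|_{L_2}$. The function $\zeta:=G_D*\psi+z$ vanishes on $\Gamma$ and satisfies $-\Delta\zeta=\psi$. Hence $\lambda(\zeta)=0$, and so
$$
\langle G\nu,\psi\rangle=\langle\nu,G*\psi\rangle=\langle\nu,(G-G_D)*\psi-\cE z\rangle .
$$
Finally,
$$
\|(G-G_D)*\psi\|_{H^t}\lesssim\|(G-G_D)*\psi\|_{L_2}+\|(\rho-\rho_D)*\psi\|_{H^\tau}\lesssim D^{-\tau}\|\psi\|_{L_2}.
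$$
This proves \eqref{d1}.

\smallskip\noindent{\bf Step 2: nested cutoffs.}
Since $\Gamma\subset E$, the function $\dist(\cdot,E)$, extended by zero outside $\Omega$, is $1$-Lipschitz on $\R^d$. So for $i=1,2,3$ there are cutoffs $\chi_i$ as in Lemma \ref{L:psdo}(i), supported in $O_{(2i-1)D}$ and equal to one on $O_{2iD}$. Let $w_i:=\chi_iw$. Since $\chi_iF=0$, we have $w_i=\chi_i\,\cE((w-F)|_\Omega)$, and \eqref{d0} gives $\|w_i\|_h\lesssim\cN$.

Each $w_i$ vanishes on $\cX$, so $\|w_i\|_{L_2}\lesssim h^\tau\|w_i\|_{H^\tau}$ by \eqref{S1}. For small $h$, G\aa rding's inequality therefore gives $\|w_i\|_h^2\lesssim|\langle Nw_i,w_i\rangle|$. Now let $i\in\{1,2\}$ and $\psi:=\chi_{i+1}w_{i+1}$. Because $w_{i+1}=\chi_{i+1}w_i$,
$$
\langle Nw_{i+1},w_{i+1}\rangle=\langle[N,\chi_{i+1}]w_i,w_{i+1}\rangle+\langle Nw,\psi\rangle-\langle N(w-w_i),\psi\rangle .
$$
We bound the three terms by Lemma \ref{L:psdo}(i), by \eqref{d1}, and by Lemma \ref{L:psdo}(ii), respectively. Since $\|\psi\|_{L_2}\lesssim h^\tau\|w_{i+1}\|_h$, the result is
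$$
\|w_{i+1}\|_h\lesssim(h/D)\|w_i\|_h+(h/D)^\tau\cN .
$$
As $\tau>2$, two steps give $\|w_3\|_h\lesssim(h/D)^2\cN$. On $O_{6D}$ we have $w_3=w-F$, which finishes the proof.
\end{proof}

\subsection{Potentials and harmonic functions}

We use Lemma \ref{L:decay} twice. For a set $E$ as in that lemma, we call $\{x\in\Omega:\dist(x,E)<h\}$ its $0$-th {\it shell}, and $\{x\in\Omega:2^{i-1}h\le\dist(x,E)<2^ih\}$ its $i$-th shell, $i\ge1$. On the $i$-th shell, the residual has $L_2$ norm $O(4^{-i}h^\tau\cN)$.

\begin{lemma}\label{L:pot}
Let $\gamma\le p<2$, $h\le\ell\le1$, $F\in C_c^\infty(B)$ and $U:=\Phi*F$. Then
$$\|U-P\lambda(U)\|_{H^1(\Omega)}\lesssim\Lambda_p(\ell)\,(h/\ell)^\tau\|F\|_{\ell,p}.$$
\end{lemma}
\begin{proof}
By \eqref{S3}, \eqref{min}, \eqref{newton}, \eqref{scale} and \eqref{scale2},
$$
\|U-P\lambda(U)\|_{H^{1/2}(\Gamma)}\lesssim h^{t-1}\|F\|_{H^\tau}\lesssim(h/\ell)^{\tau+1}\|F\|_{\ell,p}.
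$$
In view of \eqref{energy}, it remains to bound $\langle F+\Delta P\lambda(U),\psi\rangle$ for $\psi$ in the unit ball of $H_0^1(\Omega)$.

Number the cubes $Q_1,Q_2,\dots$ so that $a_Q(F)$ is nonincreasing. For $j\ge0$, put $a_j:=a_{Q_{2^j}}(F)$ and $\kappa_j:=2^j\ell^d$. Then
\begin{equation}\label{p1}
\sum_j\kappa_ja_j^p\lesssim\|F\|_{\ell,p}^p .
\end{equation}
Take a smooth partition of unity $(\chi_Q)$ at scale $\ell$, with $\supp\chi_Q\subset2Q$. Write $F=\sum_jF_j$, where $F_j:=\sum_{2^j\le i<2^{j+1}}\chi_{Q_i}F$, and let $u_j:=P\lambda(\Phi*F_j)$. By \eqref{min} and \eqref{newton},
$$\|u_j\|_K+\|F_j\|_{H^\tau}\lesssim\ell^{-\tau}\kappa_j^{1/2}a_j .$$

Let $\psi^*$ be the decreasing rearrangement of $\psi$ and let $b(\kappa):=[\kappa^{-1}\int_0^\kappa(\psi^*)^2]^{1/2}$. This function is nonincreasing, and $\psi$ has $L_2$ norm at most $\kappa^{1/2}b(\kappa)$ on any set of measure at most $\kappa$. We have
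\begin{equation}\label{p2}
\big\|\big((2^j\kappa)^{1/p'}b(2^j\kappa)\big)_{j\ge0}\big\|_{\ell_{p'}}\lesssim\Lambda_p(\ell),\qquad\kappa\ge\ell^d .
\end{equation}
Indeed, if $p>1$, the left side is $\lesssim\|b\|_{L_{p'}(0,\infty)}\lesssim\|\psi\|_{L_{p'}}\lesssim1$, by monotonicity, Hardy's inequality in $L_{p'/2}(0,\infty)$, and the Sobolev embedding. If $p=1$, then $d=2$, and we use $b(\kappa)\le\kappa^{-1/q}\|\psi\|_{L_q}$ with $q=2+\log(1/\ell)$.

Apply Lemma \ref{L:decay} to $u_j$ with $E:=\Gamma\cup(\overline\Omega\cap\supp F_j)$. Since $h\le\ell$, the $i$-th shell lies in the union of the boundary strip of width $2^i\ell$ and a set of measure at most $\kappa_{ij}:=C2^{id}\kappa_j$. Using \eqref{hardy}, we obtain
$$
|\langle F_j+\Delta u_j,\psi\rangle|\lesssim(h/\ell)^\tau\sum_{i\ge0}4^{-i}\,\kappa_j^{1/2}a_j\,\big[2^i\ell+\kappa_{ij}^{1/2}b(\kappa_{ij})\big].
$$
We sum over $j$ first, noting that $0<1/p-1/2\le1/d$. By \eqref{p1},
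$$\sum_j\kappa_j^{1/2}a_j\lesssim\|F\|_{\ell,p}\sum_j\kappa_j^{1/2-1/p}\lesssim\ell^{-1}\|F\|_{\ell,p}.$$
Also $\kappa_j^{1/2}\kappa_{ij}^{1/2}\asymp2^{id(1/p-1/2)}\kappa_j^{1/p}\kappa_{ij}^{1/p'}$. So H\"older's inequality, \eqref{p1} and \eqref{p2} give
$$\sum_j\kappa_j^{1/2}a_j\,\kappa_{ij}^{1/2}b(\kappa_{ij})\lesssim2^i\Lambda_p(\ell)\|F\|_{\ell,p}.$$
The remaining sum $\sum_i4^{-i}2^i$ converges.
\end{proof}

\begin{lemma}\label{L:harm}
Let $W\in H^t(\Omega)$ and let $r$ be as in Lemma \ref{L:reg}{\rm(ii)}. Then
$$\|\cH W-P(0,W|_\cZ)\|_{H^1(\Omega)}\lesssim h^{r-1}\|W\|_{H^r(\Omega)}+h^{t-1}\|W\|_{H^t(\Omega)} .$$
\end{lemma}
\begin{proof}
Let $v:=P(0,W|_\cZ)$. Lemma \ref{L:decay} with $E=\Gamma$ and $F=0$, together with \eqref{hardy}, gives
$$\|\Delta v\|_{H^{-1}(\Omega)}\lesssim\sum_{i\ge0}4^{-i}h^\tau\|v\|_K\,2^ih\lesssim h^{t-1}\|v\|_K .$$
By \eqref{energy} and \eqref{S3}, $\|\cH W-v\|_{H^1}\lesssim h^{t-1}(\|v\|_K+\|W\|_{H^t})$.

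To bound $\|v\|_K$, let $W_h:=(\cE\cH W)*\varphi_h$. From \eqref{moll} and \eqref{hardy},
$$
h^t\|W_h\|_{H^t(\Omega)}+h^2\|\Delta W_h\|_{L_2(\Omega)}+h^{1/2}\|W-W_h\|_{L_2(\Gamma)}\lesssim h^r\|W\|_{H^r(\Omega)} .
$$
For the middle term we use the second bound in \eqref{moll} if $r=1$. If $r>2$, we use the first bound and $\Delta\cH W=0$. By \eqref{S1} and \eqref{S2},
$$h^2\|\Delta W_h\|^*_{L_2}+h^{1/2}\|W-W_h\|^*_{L_2(\Gamma)}\lesssim h^r\|W\|_{H^r}+h^t\|W\|_{H^t}.$$
Since $v=P\lambda(W_h)+P(\Delta W_h|_\cX,(W-W_h)|_\cZ)$, the bounds \eqref{min} give $\|v\|_K\lesssim h^{r-t}\|W\|_{H^r}+\|W\|_{H^t}$.
\end{proof}

\subsection{The discrete energy estimate}

\begin{theorem}\label{T:stab}
Let $\gamma\le p<2$. Every $v\in V$ satisfies
$$\|v\|_{H^1(\Omega)}\lesssim\Lambda_p(h)\,\|\Delta v\|^*_{L_p}+\|v\|^*_{H^{1/2}} .$$
\end{theorem}
\begin{proof}
Let $(\bff,\bg):=\lambda(v)$, $F:=\sum_if_i\,\omega((\cdot-x_i)/h)$ and $U:=\Phi*F$. Then $\|F\|_{h,p}\lesssim\|\bff\|^*_{L_p}$. By \eqref{newton}, \eqref{scale} and \eqref{scale2},
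$$\|U\|_{H^1(\Omega)}+h^{t-1}\|U\|_{H^t(\Omega)}\lesssim\Lambda_p(h)\|\bff\|^*_{L_p}.$$
With $W$ from Lemma \ref{L:ext}, we have $v=P\lambda(U)+P(0,(W-U)|_\cZ)$. Apply Lemma \ref{L:pot} with $\ell=h$ to the first term, and Lemma \ref{L:harm} with $r=1$ to the second.
\end{proof}

\section{Optimal recovery by kernel collocation}\label{S:kernelOR}

For later use, the following theorem also admits $\bar p>2$, provided that $\bar s>\max\{1,d/\bar p\}$. The definitions of $\cR$ and $\varrho$ are unchanged.

\begin{theorem}\label{T:kernelOR}
Let $\varrho<\tau$, and let $\varrho<2$ if $\Omega$ is the cube. For $f\in\cF$ and $g\in\cG$,
$$\|u-P(\bff,\bg)\|_{H^1(\Omega)}\lesssim\cR .$$
\end{theorem}
\begin{proof}
By the Besov embeddings we may assume that $q=\bar q=\infty$, $p\ge\gamma$ and $\bar p\ge2$. This changes neither $\cR$ nor the conditions $s>d/p$ and $\bar s>\max\{1,d/\bar p\}$. We then have
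$$\cR\asymp\Lambda_p(h)h^s+h^{\bar s-1},\qquad\varrho=\min\{s,\bar s-1\}.$$
We use Lemma \ref{L:pot} and Theorem \ref{T:stab} with the exponent $p_0:=\min\{p,(\gamma+2)/2\}$, for which $\Lambda_{p_0}=\Lambda_p$.

Apply \eqref{LP} to $f$ and to a function in the unit ball with trace $g$. This gives pieces with $\|f_\ell\|_{\ell,p}\lesssim\ell^s$ and $\|g_\ell\|_{\ell,\bar p}\lesssim\ell^{\bar s}$. Put
$$U:=\sum_{\ell\ge h}\Phi*f_\ell,\qquad W:=\sum_{\ell\ge h}g_\ell-U .$$
Then $u=U+\cH W+u'$, where $u'$ solves \eqref{main} with data $f':=\sum_{\ell<h}f_\ell$ and $g':=\sum_{\ell<h}g_\ell$. Correspondingly,
$$P(\bff,\bg)=P\lambda(U)+P(0,W|_\cZ)+P(f'|_\cX,g'|_\cZ).$$

\noindent{\bf The potential part.} By Lemma \ref{L:pot}, $\|U-P\lambda(U)\|_{H^1}\lesssim\Lambda_p(h)\sum_{\ell\ge h}(h/\ell)^\tau\ell^s$. This is $O(\Lambda_p(h)h^s)$ if $s<\tau$. Otherwise it is $O(\Lambda_p(h)h^\tau\log(1/h))$, which is $O(h^\varrho)$.

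\smallskip\noindent{\bf The harmonic part.} For $\max\{2,1+\varrho\}<r\le t$, the bounds \eqref{scale}, \eqref{scale2} and \eqref{newton} give
$$\|W\|_{H^r(\Omega)}\lesssim\sum_{\ell\ge h}(\ell^{\bar s-r}+\ell^{s+1-r})\lesssim h^{1+\varrho-r}.$$
We apply Lemma \ref{L:harm} with $r=t$ if $\Gamma$ is smooth, and with $\max\{5/2,1+\varrho\}<r<3$ on the cube. It gives $\|\cH W-P(0,W|_\cZ)\|_{H^1}\lesssim h^\varrho$.

\smallskip\noindent{\bf The fine scales.} By \eqref{energy}, \eqref{scale} and \eqref{scale2}, $\|u'\|_{H^1}\lesssim\sum_{\ell<h}(\Lambda_p(\ell)\ell^s+\ell^{\bar s-1})\lesssim\cR$. By Theorem \ref{T:stab} and \eqref{scale3},
$$
\|P(f'|_\cX,g'|_\cZ)\|_{H^1}\lesssim\sum_{\ell<h}\Big[\Lambda_p(h)(h/\ell)^{d/p}\ell^s+h^{-1}(h/\ell)^{d/\bar p}\ell^{\bar s}\Big]\lesssim\cR,
$$
because $s>d/p$ and $\bar s>d/\bar p$.
\end{proof}

\section{Numerical optimal recovery by gradient descent}\label{S:GD}

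Let $K_{\Theta,\Theta'}(x,x'):=\nabla_\Theta v(x;\Theta)\cdot\nabla_\Theta v(x';\Theta')$, and let $\mathcal B_R$ be the closed Euclidean ball of radius $R$ about $\Theta_0$. The next lemma is proved in the Appendix, \S\ref{A:wide}.

\begin{lemma}\label{L:wide}
There are $c_1,C_1>0$, depending only on $d,L,k$, such that for $R\ge1$, $x,x'\in B$ and $|\mu|,|\mu'|\le2$,
$$
\E\sup_{\Theta,\Theta'\in\mathcal B_R}\big|\partial_x^\mu\partial_{x'}^{\mu'}(K_{\Theta,\Theta'}-K)(x,x')\big|^2\lesssim R^{C_1}n^{-c_1}.
$$
Moreover, $\E\|v_0\|_{W^k(L_{2d}(B))}\lesssim1$.
\end{lemma}

\begin{theorem}\label{T:GD}
Let $\Omega$ satisfy {\bf A1} or be a polygon, and assume {\bf A2}. There is $A=A(d,L,k)$ such that, for $h\le h_0$ and $n\ge m^A$, the following holds with probability at least $1-\delta$. We have $\|v_0\|_{W^k(L_{2d}(B))}\lesssim1$. For all data with $|(\bff,\bg)|\le m$, all losses \eqref{loss} and all $0<\eta\le m^{-A}$, statement {\rm(i)} of Theorem \ref{T:main} holds, $\cL(\Theta_0)\le4m^4$, and
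\begin{equation}\label{lazy}
\|v_j-v_0-P\lambda(v_j-v_0)\|_{H^1(\Omega)}\le h^k,\qquad0\le j\le\infty .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{gram}, the spectrum of $\bK$ lies in $[m^{-2t},m^2]$ when $h$ is small. Put
$$\|a\|_\#^2:=\|a\|^2_{H^1(\Omega)}+|\lambda(a)|^2,\qquad R:=m^{2t+7},\qquad\e:=m^{-3t-k-6}.$$
Let $A$ be large. By Lemma \ref{L:wide} and Markov's inequality, with probability at least $1-\delta$ we have the bound on $v_0$ and
\begin{equation}\label{event}
\sum_{i=1}^m\sup_{\Theta,\Theta'\in\mathcal B_R}\|\lambda_i^{x'}(K_{\Theta,\Theta'}-K)\|_\#^2\le\e^2 ,
\end{equation}
where $\lambda_i^{x'}$ acts in the second variable. Let $J(\Theta)$ be the Jacobian of $\br$. On $\mathcal B_R$ we then have $\|J(\Theta)J(\Theta')^T-\bK\|\le\e$ and $\|J(\Theta)\|\le2m$.

Let $\br_j$ be the residual at step $j$ and let $\bc_j:=2\eta M\br_j$, so that $\Theta_{j+1}=\Theta_j-J(\Theta_j)^T\bc_j$. Since $v_0$ is bounded in $C^2$, we have $|\br_0|\le2m$ and $|M^{1/2}\br_0|\le2m^2$. If $\Theta_j,\Theta_{j+1}\in\mathcal B_R$, then integration along the segment between them gives
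$$
M^{1/2}\br_{j+1}=\big[I-2\eta M^{1/2}(\bK+E_j)M^{1/2}\big]M^{1/2}\br_j,\qquad\|E_j\|\le\e .
$$
Put $\theta:=\eta m^{-2t-2}$. Since $2\eta m^4\le1$, the matrix in brackets has norm at most $1-2\theta+2\eta m^2\e\le1-\theta$. Thus, if $\Theta_0,\dots,\Theta_j\in\mathcal B_R$, then
$$
\sum_{i\le j}|\bc_i|\le2\eta m\cdot2m^2/\theta=4m^{2t+5},\qquad\sum_{i\le j}|\Theta_{i+1}-\Theta_i|\le8m^{2t+6}\le R ,
$$
and so $\Theta_{j+1}\in\mathcal B_R$. By induction these bounds hold for all $j$. This proves (i).

Integrating along the same segments and using \eqref{event}, we see that $v_{i+1}-v_i$ differs from $-\cK(\bc_i\cdot\lambda)\in V$ by at most $\e|\bc_i|$ in $\|\cdot\|_\#$. Hence $v_j-v_0$ is the sum of an element of $V$ and a function $e_j$ with $\|e_j\|_\#\le4\e m^{2t+5}$. The left side of \eqref{lazy} equals $\|e_j-P\lambda(e_j)\|_{H^1}$. By \eqref{min} this is $O(h^{-t}\e m^{2t+5})$, which is at most $h^k$.
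\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The model classes are bounded in the uniform norm, so $|(\bff,\bg)|\le m$ for small $h$. Hence Theorem \ref{T:GD} applies and gives (i). We write
$$
u-v_j=\big[u-P(\bff,\bg)\big]-P\br_j-\big[v_0-P\lambda(v_0)\big]-\big[v_j-v_0-P\lambda(v_j-v_0)\big].
$$
Since $\varrho\le k-2<\tau$, the first term is $O(\cR)$ in $H^1(\Omega)$ by Theorem \ref{T:kernelOR}. The second is $O(\cL^*(v_j))$ by Theorem \ref{T:stab} with $p=\gamma$. For the third, $\Delta v_0$ is bounded in $B_\infty^{k-2}(L_{2d}(\Omega))$ and $v_0$ is bounded in $B_\infty^{1+\varrho}(L_{2d}(\Omega))$. Theorem \ref{T:kernelOR} for these classes gives the bound $O(h^\varrho)$. The fourth term is at most $h^k$. As $h^\varrho\lesssim\cR$, this proves (ii).

If $j\ge m^{A+1}/\eta$, then $\cL(\Theta_j)\le4m^4e^{-m}$. Therefore $\cL^*(v_j)\lesssim h^{-1}|\br_j|\lesssim h^k$, and (iii) follows from (ii).
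\end{proof}

\section{Domains with corners}\label{S:corner}

\begin{proof}[Proof of Theorem \ref{T:corner}]
We work on the event of Theorem \ref{T:GD}. Here $t=k+1/2\ge9/2$. The limit $v_\infty$ has zero loss, and
\begin{equation}\label{c0}
\|v_\infty-v_0-w\|_{H^1(\Omega)}\le h^k,\qquad w:=P(\bff,\bg)-P\lambda(v_0).
\end{equation}
The function $v_0$ is bounded in $C^3(B)$. So $v_0^h:=v_0*\varphi_h$ satisfies $\|v_0^h\|_{H^t(\Omega)}\lesssim h^{3-t}$, and on $\overline\Omega$ we have $|v_0-v_0^h|\lesssim h^3$ and $|\Delta(v_0-v_0^h)|\lesssim h$. By \eqref{min},
\begin{equation}\label{c1}
\|P\lambda(v_0)\|_K\lesssim h^{3-t}.
\end{equation}

\noindent{\bf The case (i).} By \eqref{min}, $\|P(\bff,\bg)\|_K\lesssim h^{2-t}$. Hence $\psi:=v_0^h+w$ satisfies $\|\psi\|_{H^t(\Omega)}\lesssim h^{2-t}$. Also $\Delta\psi=O(1)$ on $\cX$ and $\psi=O(h^3)$ on $\cZ$. From \eqref{S1} and \eqref{S2} we get $\|\Delta\psi\|_{L_2(\Omega)}\lesssim1$ and $\|\psi\|_{L_2(\Gamma)}\lesssim h^{3/2}$. On each edge, interpolation between $L_2$ and $H^{t-1/2}$ shows that $\psi$ is bounded in $H^{3/2}$.

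On any Lipschitz polygon, convex or not, each $\psi\in H^2(\Omega)$ satisfies the a priori estimate \cite[\S1.5.2 and \S4.3.1]{Gr}
$$\|\psi\|_{H^2(\Omega)}\lesssim\|\Delta\psi\|_{L_2(\Omega)}+\sum_{\text{edges }I}\|\psi\|_{H^{3/2}(I)} .$$
Thus $v_\infty$ is within $O(h^3)$, in $L_2(\Omega)$, of a fixed closed ball of $H^2(\Omega)$. This ball is closed in $L_2(\Omega)$, so it is enough to show that $u\notin H^2(\Omega)$.

Let the reentrant angle be $\pi/\kappa$ with $\kappa<1$, and use polar coordinates at that corner. With a radial cutoff $\chi$, the function $u_1:=\chi(r)r^\kappa\sin\kappa\vartheta$ lies in $H_0^1(\Omega)$ and has bounded Laplacian. The maximum principle gives $u\ge cu_1$. So $u$ is not H\"older continuous of any order above $\kappa$, whereas functions in $H^2(\Omega)$ are H\"older continuous of every order below one.

\smallskip\noindent{\bf The case (ii).} Identify $x$ with $\zeta\in\mathbb C$ and let $S:=\operatorname{Im}(\zeta^2\log\zeta)$. Near the origin, $u+S/\pi+(\operatorname{Im}\zeta)^2/2$ is harmonic and vanishes on both edges, so it is smooth by reflection. The other corners are alike.

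Let $u^h$ be obtained from $u$ by replacing $S$, at each corner, with
$$(1-\omega(x/h))\operatorname{Im}(\zeta^2\log(\zeta/h))+(\log h)\operatorname{Im}\zeta^2 .$$
The derivatives of order $j\ge3$ of this function are $O((h+|x|)^{2-j})$. Hence $\|u^h\|_{H^j(\Omega)}\lesssim h^{3-j}$ for integers $j\ge4$, and by interpolation for $j=t$. The vector $\lambda(u^h)$ differs from $(\bff,\bg)$ at a bounded number of sites, by $O(1)$ on $\cX$ and by $O(h^2)$ on $\cZ$. So \eqref{min} and \eqref{c1} give $\|w\|_{H^t(\Omega)}\lesssim h^{3-t}$.

Let $E_\ell(a)$ be the infimum of $\|\nabla(a-T)\|_{L_2((0,\ell)^2)}$ over polynomials $T$ of degree at most $k$. By scaling, $E_\ell(S)=c_2\ell^2$ with $c_2>0$. A function bounded in $C^3$ has $E_\ell=O(\ell^3)$, and the Bramble--Hilbert lemma gives $E_\ell(w)\lesssim\ell^{t-1}h^{3-t}$. Taking $\ell=\e h$ and using \eqref{c0}, we find
$$\|u-v_\infty\|_{H^1(\Omega)}\ge\ell^2\big(c_2/\pi-C\ell-C\e^{t-3}\big)-h^k .$$
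A small fixed $\e$ gives the claim.
\end{proof}

\begin{remark}{\rm
The obstruction in (i) is related to the known failure of $H^2$ conforming least squares methods on nonconvex polygons \cite{BG}. Here no $H^2$ bound is imposed, and it is the training that supplies one. Since $\cL^*(v_\infty)=0$, part (i) also shows that Theorem \ref{T:main}(ii) is false on general Lipschitz domains.}
\end{remark}

\section{Concluding Remarks}\label{S:CR}

On smooth domains, gradient descent supplies the control between the data sites that \eqref{old} requires from a constraint. By \eqref{lazy}, the limit network is essentially independent of the weights in the loss. The consistent loss keeps a separate role: by Theorem \ref{T:main}(ii), training may be stopped as soon as $\cL^*(v_j)$ is of the size of $\cR$. Sections \ref{S:stab} and \ref{S:kernelOR} use only the properties of $\cK$ in Theorem \ref{T:kernel}. They therefore apply also to collocation with Mat\'ern kernels with native space $H^t$, $t-2>\max\{2,d/2\}$.

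The theory has several limitations. The exponent $A$ is large, and we make no claim that the method competes in cost with finite elements. The networks stay close to their linearization, so nothing is proved about narrow networks or about feature learning. Analytic activations such as $\tanh$ are not covered, and the constants depend on $d$.

Finally, {\bf A2} uses the same spacing in $\Omega$ and on $\Gamma$. The rate $\cR$ is optimal for the resulting pair $(\widetilde m,\overline m)$, and it is optimal for the total budget $m$ when $d\alpha\le(d-1)\beta$. For rougher boundary data, the best use of a total budget requires more sites on $\Gamma$. We have not analyzed that case.

\section{Appendix}

\subsection{Proof of Lemma \ref{L:ext}}\label{A:ext}

Assume $\|\bg\|^*_{H^{1/2}}=1$. Normalize the functions $(2h-|z-z_i|)_+$ to a partition of unity $(\phi_i)$ on $\Gamma$. Its Lipschitz constants are $O(1/h)$. Let
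$$\widetilde g:=\sum_ig_i\phi_i,\qquad o_i:=\max\{|g_j-g_i|:|z_j-z_i|\le4h\}.$$
Then $\|\widetilde g\|_{L_2(\Gamma)}\lesssim1$ and $h^{d-2}\sum_io_i^2\lesssim1$.

Consider the integral of $|\widetilde g(z)-\widetilde g(z')|^2/|z-z'|^d$ over $\Gamma\times\Gamma$. Where $|z-z'|\ge h$, we use
$$|\widetilde g(z)-\widetilde g(z')|^2\le\sum_{i,j}\phi_i(z)\phi_j(z')|g_i-g_j|^2 .$$
The nonzero terms have $|z_i-z_j|\le5|z-z'|$, so this part of the integral is $O(1)$. Where $|z-z'|<h$ and $|z-z_i|\le h$, we have $|\widetilde g(z)-\widetilde g(z')|\lesssim o_i|z-z'|/h$. This part is $O(h^{d-2}\sum_io_i^2)$. Hence $\widetilde g$ is the trace of some $W_1$ with $\|W_1\|_{H^1(\R^d)}\lesssim1$.

Put $W_2:=W_1*\varphi_h$, so that $\|W_2\|_{H^1}+h^{t-1}\|W_2\|_{H^t}\lesssim1$. For $z\in\Gamma$ with $|z-z_i|\le h$,
$$|g_i-W_2(z_i)|\lesssim o_i+|W_1(z)-W_2(z)|+h^{1-d/2}\|\nabla W_1\|_{L_2(\{|x-z_i|\le2h\})} .$$
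We square, integrate over these $z$, and sum over $i$. By \eqref{moll} and \eqref{hardy}, this gives $\|\bg-W_2\|^*_{L_2(\Gamma)}\lesssim h^{1/2}$. It remains to add to $W_2$ the function of Lemma \ref{L:bump} with data $(0,\bg-W_2|_\cZ)$. \hfill$\Box$

\subsection{Proof of Lemma \ref{L:reg} for the cube}\label{A:cube}

Suppose that $\psi\in H^r(\R^d)$, $r\ge0$, is supported in $\overline\Omega$. Its $2$-periodic extension that is odd in each variable is a sum of reflected copies of $\psi$, and so lies in $H^r$ of the torus. Solving on the torus gives $\|z\|_{H^{r+2}(\Omega)}\lesssim\|\psi\|_{H^r}$. This proves (i).

The case $r=1$ of (ii) is \eqref{energy}. Let $5/2<r<3$ and $\psi:=-\Delta W\in H^{r-2}(\Omega)$. On a face $I$, the trace of $\psi$ lies in $H^{r-5/2}(I)$. Since $0<r-5/2<1/2$, its odd periodic extension in the tangential variables has the same smoothness. The trace theorem gives a tangentially periodic function $z_I\in H^r$ that vanishes near the opposite face and satisfies $z_I=\partial_nz_I=0$ and $-\partial_n^2z_I=\psi$ on $I$. After antisymmetrizing, $z_I$ is odd in each tangential variable.

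Then $z_I$ vanishes on $\Gamma$, and $-\Delta z_I$ has trace $\psi$ on $I$ and trace zero on the other faces. So $\psi+\sum_I\Delta z_I$ has zero trace. As $1/2<r-2<1$, its extension by zero lies in $H^{r-2}(\R^d)$. The first paragraph now shows that $W-\cH W-\sum_Iz_I\in H^r(\Omega)$. Each step is bounded in terms of $\|W\|_{H^r(\Omega)}$. \hfill$\Box$

\subsection{Proof of Lemma \ref{L:psdo}}\label{A:psdo}

(i) The dilation $x=hx'$ turns $\|\cdot\|_h$ into a norm equivalent to $h^{d/2-\tau}\|\cdot\|_{H^\tau}$. It turns $\chi$ into a bounded function whose derivatives of positive order are $O(h/D)$. This gives the first bound.

Write $N=N_0+N_1$, where the symbol of $N_0$ is that of $N$ multiplied by $\omega(h\xi)$. After the dilation, the symbols of $h^{2\tau}N_1$ form a bounded set in $S^{2\tau}_{1,0}$. By the composition formula with first order remainder \cite[Ch.~2]{Ku}, the seminorms of the commutator in $S_{1,0}^{2\tau-1}$ are controlled by finitely many derivatives of positive order of the dilated $\chi$. They are therefore $O(h/D)$, which gives the required bound for $N_1$.

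The operator $N_0$ is a sum of dyadic pieces with $1\le2^j\lesssim1/h$, whose kernels are $O(2^{j(d+2\tau)}(1+2^j|x-x'|)^{-d-2})$. Since $|\chi(x)-\chi(x')|\lesssim|x-x'|/D$, Schur's test gives
$$\|[N_0,\chi]\|_{L_2\to L_2}\lesssim D^{-1}\sum_j2^{j(2\tau-1)}\lesssim(h/D)\,h^{-2\tau}.$$

(ii) Let $a_1:=a*\varphi_{D/2}$. By \eqref{moll}, $\|Na_1\|_{L_2}\lesssim\|a_1\|_{H^{2\tau}}\lesssim D^{-\tau}\|a\|_{H^\tau}$ and $\|a-a_1\|_{L_2}\lesssim D^\tau\|a\|_{H^\tau}$. The supports of $a-a_1$ and $b$ are at least $D/2$ apart. Off the diagonal, the kernel of $N$ is $O(|x-x'|^{-d-2\tau})$ \cite[Ch.~VI, \S4]{St}. Schur's test gives $|\langle N(a-a_1),b\rangle|\lesssim D^{-2\tau}\|a-a_1\|_{L_2}\|b\|_{L_2}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T:kernel}}\label{A:kernel}

\noindent{\bf Step 1: one layer.} Let $Y,Y'$ be standard Gaussians with correlation $\cos\vartheta$, $0\le\vartheta<\pi$. As in \cite{CS}, polar coordinates show that $\E[Y_+^j(Y')_+^j]$ is a positive multiple of
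$$
\int_{\vartheta-\pi/2}^{\pi/2}\cos^j\phi\,\cos^j(\phi-\vartheta)\,d\phi
=\int_{-\pi/2}^{\pi/2}\cos^j\phi\,\cos^j(\phi-\vartheta)\,d\phi-(-1)^j\int_0^\vartheta\sin^j\phi\,\sin^j(\vartheta-\phi)\,d\phi .
$$
Thus there are analytic functions $A_j,B_j$, with $B_j(0)>0$, such that
\begin{equation}\label{arc}
\E[Y_+^j(Y')_+^j]=A_j(\vartheta^2)+(-1)^{j+1}\vartheta^{2j+1}B_j(\vartheta^2).
\end{equation}

\noindent{\bf Step 2: nondegeneracy.} The functions $q_l(x):=\Sigma^l(x,x)\ge1$ are smooth. Define $\vartheta_l\in[0,\pi]$ by $\Sigma^l(x,x')=\sqrt{q_l(x)q_l(x')}\cos\vartheta_l$. The Hermite expansion of $\sigma$ gives
$$\Sigma^{l+1}=1+(q_l(x)q_l(x'))^{k/2}\sum_{j\ge0}\widehat\sigma_j^2\cos^j\vartheta_l,\qquad\widehat\sigma_1>0 .$$
Each term is a positive semidefinite kernel. Writing $\succeq$ for the order of such kernels, we obtain
\begin{equation}\label{order}
\Sigma^{l+1}\succeq\kappa_l(x)\kappa_l(x')\,\Sigma^l,\qquad\kappa_l:=\widehat\sigma_1q_l^{(k-1)/2}>0 .
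\end{equation}
The determinant is monotone on positive semidefinite $2\times2$ matrices, and the determinant of $\Sigma^1$ on $\{x,x'\}$ is at least $|x-x'|^2$. Hence $\sin\vartheta_l\gtrsim|x-x'|$ on bounded sets, for every $l$.

\smallskip\noindent{\bf Step 3: the singularity on the diagonal.} Let $\cP_j$ be the class of kernels $a$ for which $r^{-j}a(x,x+re)$ is a smooth function of $(x,r,e)\in\R^d\times[0,\infty)\times S^{d-1}$. Such a kernel satisfies, locally, $|\partial_x^\mu\partial_z^{\mu'}a(x,x+z)|\lesssim|z|^{j-|\mu'|}$. So it is of class $C^{j-1}$. A dyadic decomposition in $z$ shows that, after a cutoff, it defines an operator in $\Psi^{-d-j}$.

Suppose that $\Sigma^l\in C^\infty+\cP_{2k+1}$, as is true for $l=1$. The function $\arccos^2$ is smooth on $(-1,1]$, so $\vartheta_l^2\in C^\infty+\cP_{2k+1}$. It is nonnegative and vanishes on the diagonal. By Step 2 it is positive off the diagonal, and its quadratic Taylor term $Q_{l,x}(x'-x)$ is positive definite. Therefore $\vartheta_l\in Q_{l,x}(x'-x)^{1/2}+\cP_2$. Now \eqref{arc}, with $j=k$ and $j=k-1$, gives
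$$
\Sigma^{l+1}\in C^\infty+\cP_{2k+1},\qquad
\dot\Sigma^l\in C^\infty+(-1)^kb_l(x)\,Q_{l,x}(x'-x)^{k-1/2}+\cP_{2k},
$$
with $b_l$ smooth and positive. By induction this holds for all $l$.

By \eqref{NTK}, $K$ is a sum of products of these kernels, all of which are positive on the diagonal. Hence
$$
K\in C^\infty+(-1)^k\sum_{l=1}^L\widetilde b_l(x)\,Q_{l,x}(x'-x)^{k-1/2}+\cP_{2k},\qquad\widetilde b_l>0 .
$$
In particular $K\in C^{2k-2}$. Away from the origin, the Fourier transform of $(-1)^k|z|^{2k-1}$ is a positive multiple of $|\xi|^{-(d+2k-1)}=|\xi|^{-2t}$. So $K$ is locally the kernel of an operator of order $-2t$ with positive principal symbol. Take $\chi\in C_c^\infty(\R^d)$ equal to one near $\overline\Omega$, and set
$$\cK:=\chi K\chi+(1-\chi)(1-\Delta)^{-t}(1-\chi).$$
This operator is in $\Psi^{-2t}$, and it is strongly elliptic and positive semidefinite.

\smallskip\noindent{\bf Step 4: coercivity.} G\aa rding's inequality reads $\langle\cK\nu,\nu\rangle\ge c\|\nu\|_{H^{-t}}^2-C\|\nu\|^2_{H^{-t-1}}$. By the usual compactness argument, it suffices to show that $\langle\cK\nu,\nu\rangle=0$ and $\supp\nu\subset\overline\Omega$ imply $\nu=0$.

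For such a $\nu$, positivity gives $\cK\nu=0$, and so $\nu$ is smooth by ellipticity. By \eqref{NTK} and \eqref{order}, $K\succeq\Sigma^{L+1}\succeq\kappa(x)\kappa(x')\Sigma^2$ for a smooth positive $\kappa$. Hence $\int\kappa(x)\nu(x)\sigma(w\cdot x+b)\,dx=0$ for all $(w,b)$. Differentiating $k+1$ times in $b$ shows that the Radon transform of $\kappa\nu$ vanishes. Thus $\nu=0$. \hfill$\Box$

\subsection{Proof of Lemma \ref{L:wide}}\label{A:wide}

In this proof $\|\cdot\|_q$ is the $L_q$ norm of a random variable, and $q<\infty$ is arbitrary. The points $x,x'$ lie in a fixed bounded set. The exponents $c,C$ depend only on $d,L,k$.

\smallskip\noindent{\bf Step 1: moments.} Let $\dot\Theta$ be an independent copy of $\Theta_0$, and let a dot denote the derivative at $\Theta_0$ in the direction $\dot\Theta$. Then
$$
\dot y^{l+1}=n^{-1/2}\dot\bW^{l+1}\sigma(y^l)+\dot b^{l+1}+n^{-1/2}\bW^{l+1}(\sigma'(y^l)\dot y^l),
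$$
with the last product taken entrywise. Also $K_0(x,x'):=K_{\Theta_0,\Theta_0}(x,x')=\E[\dot v(x)\dot v(x')\mid\Theta_0]$.

Condition on the first $l$ layers. Then each $x$-derivative of $y_i^{l+1}$ or $\dot y_i^{l+1}$ is a centered Gaussian, and so is the difference of its values at two points. The variance is an average, over the neurons of layer $l$, of polynomially bounded expressions given by the chain rule. Induction on $l$ with the inequalities of Jensen and H\"older gives $\|\partial^\mu y_i^l(x)\|_q\lesssim1$ for $|\mu|\le k$. This proves the bound on $v_0$. Since $\sigma'''$ is Lipschitz on bounded sets with polynomially growing constant, the same induction gives
\begin{equation}\label{mom}
\|\partial^\mu a(x)\|_q\lesssim1,\qquad\|\partial^\mu a(x)-\partial^\mu a(x')\|_q\lesssim|x-x'|,\qquad a\in\{y_i^l,\dot y_i^l\},\quad|\mu|\le2 .
\end{equation}

\noindent{\bf Step 2: the kernel at $\Theta_0$.} Take a second independent direction and denote the corresponding derivatives by $\check y^l$ and $\check v$. Given the preceding layers, the vectors in $\R^6$ formed by the values of $y_i^l,\dot y_i^l,\check y_i^l$ at $x$ and $x'$ are independent centered Gaussians with a common covariance $C_n^l$. The matrix $C_n^{l+1}$ is the average over $i$ of a fixed function $H$ of these vectors. The function $H$ is locally Lipschitz with polynomially growing constant.

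Let $\overline H(C)$ be the mean of $H$ under the centered Gaussian law with covariance $C$. The Marcinkiewicz--Zygmund inequality gives $\|C_n^{l+1}-\overline H(C_n^l)\|_q\lesssim n^{-1/2}$. Since $\|C^{1/2}-\widetilde C^{1/2}\|\le\|C-\widetilde C\|^{1/2}$, the map $\overline H$ is H\"older continuous of order $1/2$, with polynomially growing constant. By \eqref{NTK}, it sends the block diagonal matrix $C^l:=\operatorname{diag}(\Sigma^l,K^l,K^l)$ to $C^{l+1}$. As $C_n^1=C^1$, induction gives $\|C_n^{L+1}-C^{L+1}\|_q\lesssim n^{-c}$. By Wick's formula,
$$
\E K_0=\E[\dot v(x)\dot v(x')]=K+O(n^{-c}),\qquad
\E K_0^2=\E[\dot v(x)\dot v(x')\check v(x)\check v(x')]=K^2+O(n^{-c}).
$$
Thus $\|(K_0-K)(x,x')\|_2\lesssim n^{-c/2}$.

Now replace $\partial_x^\mu\partial_{x'}^{\mu'}$ by difference quotients with step $\e$. This changes the derivative of $K_0$ by $O(\e)$ in $\|\cdot\|_2$, because of \eqref{mom}. It changes the derivative of $K\in C^6$ by $O(\e)$. Hence
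\begin{equation}\label{init}
\|\partial_x^\mu\partial_{x'}^{\mu'}(K_0-K)(x,x')\|_2\lesssim\e+\e^{-4}n^{-c/2}\lesssim n^{-c/10}\qquad\text{for }\e=n^{-c/10}.
\end{equation}

\noindent{\bf Step 3: moving the parameters.} Fix $x$ and $|\mu|\le2$. Let $Y^l$ be the array whose $i$-th row lists the derivatives of $y_i^l$ at $x$ of order at most two. Then
$$Y^{l+1}=n^{-1/2}\bW^{l+1}S(Y^l)+b^{l+1}e_0^T,$$
where $S$ acts on rows and $e_\mu$ denotes the coordinate vector of the derivative $\partial^\mu$. Since $k\ge4$, both $S$ and its derivative $DS$ are locally Lipschitz with polynomially growing constants.

For $l\le L$, let $G^l$ be $\sqrt n$ times the gradient of $\partial^\mu v(x)$ with respect to $Y^l$. With $DS$ acting on rows,
$$
G^l=DS(Y^l)^TX^l,\qquad X^L:=(\bW^{L+1})^Te_\mu^T,\qquad X^l:=n^{-1/2}(\bW^{l+1})^TG^{l+1}.
$$
The nonconstant blocks of $\nabla_\Theta\partial^\mu v(x)$ are $n^{-1}G^{l+1}S(Y^l)^T$ for $1\le l<L$, together with bounded linear functions of $n^{-1/2}G^l$ and $n^{-1/2}S(Y^L)$.

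At $\Theta_0$, let $T_0\ge2$ be the least bound for the operator norms of $n^{-1/2}\bW^l$, $2\le l\le L$, and for the entries of $Y^1,\dots,Y^L$. Let $T\ge T_0$ be the least number that also bounds the entries of all $X^l$. The operator norms have bounded moments, and so do the entries of $Y^l$ by Step 1. Hence $\|T_0\|_q\lesssim n^\e$ for every $\e>0$. Each entry of $X^l$ is a linear form in the Gaussian vector $\bW^{L+1}$. Its coefficient vector is independent of $\bW^{L+1}$ and has length $O(T_0^C)$. Therefore $\|T\|_q\lesssim n^\e$ for every $\e>0$ as well.

Let $\Theta\in\mathcal B_R$. We call a quantity {\it moderate} if it is $O((T+R)^C)$. In the Frobenius norm, the change of $Y^{l+1}$ between $\Theta_0$ and $\Theta$ is at most
$$Rn^{-1/2}\|S(Y^l(\Theta))\|_F+T\,\|S(Y^l(\Theta))-S(Y^l(\Theta_0))\|_F+R .$$
By induction on $l$, the changes of $Y^l$, $S(Y^l)$ and $DS(Y^l)$ are moderate in the Frobenius norm, and their entries stay moderate.

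Next, write the change of $G^l$ as $DS(Y^l(\Theta))^T$ applied to the change of $X^l$, plus the change of $DS(Y^l)^T$ applied to $X^l(\Theta_0)$. The entries of $X^l(\Theta_0)$ are at most $T$. The change of $X^L$ is at most $R$, and for $l<L$ the change of $X^l$ is at most
$$(T+R)\|G^{l+1}(\Theta)-G^{l+1}(\Theta_0)\|_F+Rn^{-1/2}\|G^{l+1}(\Theta_0)\|_F .$$
By downward induction, the changes of $X^l$ and $G^l$ are moderate.

The arrays $G^l$ and $S(Y^l)$ themselves have Frobenius norm at most $\sqrt n$ times a moderate quantity. The formulas for the blocks of the gradient now give
$$
\sup_{\Theta\in\mathcal B_R}|\nabla_\Theta\partial^\mu v(x;\Theta)-\nabla_\Theta\partial^\mu v(x;\Theta_0)|\lesssim(T+R)^Cn^{-1/2}.
$$
The right side is $O(R^Cn^{-1/4})$ in $\|\cdot\|_4$. By \eqref{mom}, $|\nabla_\Theta\partial^\mu v(x;\Theta_0)|$ is bounded in $\|\cdot\|_4$. Together with \eqref{init} and the Cauchy--Schwarz inequality, this proves the lemma. \hfill$\Box$

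\end{document}
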